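\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{{}_2F_1}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Three expansions of the Riemann xi function]
{Short proofs of three orthogonal polynomial expansions of the Riemann xi function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Romik showed that the expansions of the Riemann xi function in Hermite,
Meixner--Pollaczek and continuous Hahn polynomials have alternating coefficients
and converge throughout the plane at explicit rates, and he found the asymptotics
of the coefficients. We give short proofs of all these statements. The continuous
Hahn case, previously much the hardest, comes down to multiplying two binomial
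series. Each asymptotic formula follows from a change of variables leading to a
gamma integral or to a Laplace integral with a fixed phase. The relative error
$O(n^{-1/10})$ improves to $O(n^{-1/2})$ in the Meixner--Pollaczek case and to the
sharp $O(n^{-1/3})$ in the continuous Hahn case.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and $\Xi(t)=\xi(\frac12+it)$.
The function $\Xi$ is entire, and the Riemann hypothesis asserts that its zeros are
real. It has the classical representation \cite[\S10.1]{titchmarsh}
\begin{equation}\label{eq:fourier}
\Xi(t)=\int_\R\Phi(x)\cos(tx)\,dx,\qquad
\Phi(x)=\sum_{j=1}^\infty\bigl(4\pi^2j^4e^{9x/2}-6\pi j^2e^{5x/2}\bigr)e^{-\pi j^2e^{2x}},
\end{equation}
in which $\Phi$ is even. For $x\ge0$ every term of the series is positive, so
$\Phi>0$ on $\R$. Taking out the leading factor gives
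\begin{equation}\label{eq:phi}
\Phi(x)=4\pi^2e^{9x/2-\pi e^{2x}}\bigl(1+O(e^{-2x})\bigr)
\qquad\text{uniformly for }x\ge0.
\end{equation}
Nothing else about the zeta function will be needed.

Tur\'an \cite{turan} proposed studying the zeros of $\Xi$ through its expansion in
the Hermite polynomials $H_n$. Romik \cite{romik,romik-acta} analyzed that expansion
and discovered two more, in the polynomials
\begin{align}
f_n(y)&=i^n\kappa_n\,\F\bigl(-n,\tfrac34+iy;\tfrac32;2\bigr),
\qquad\text{where }\kappa_n=\frac{(3/2)_n}{n!},\label{eq:fdef}\\
g_n(y)&=i^n(n+1)\,{}_3F_2\bigl(-n,n+2,\tfrac34+iy;\tfrac32,\tfrac32;1\bigr).
\label{eq:gdef}
\end{align}
These are the Meixner--Pollaczek polynomials $P_n^{(3/4)}(y;\pi/2)$ and, up to
normalization, the continuous Hahn polynomials with all four parameters equal to
$\frac34$. His main result is that
\[
\Xi(t)=\sum_{n=0}^\infty(-1)^nb_{2n}H_{2n}(t)
=\sum_{n=0}^\infty(-1)^nc_{2n}f_{2n}(t/2)
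=\sum_{n=0}^\infty(-1)^nd_{2n}g_{2n}(t/2)
\]
with positive $b_{2n},c_{2n},d_{2n}$, together with a rate of convergence and an
asymptotic formula for the coefficients of each series
\cite[Theorems 2.1, 2.7, 3.1, 3.2, 5.2, 5.3]{romik}.

\subsection{The new proofs}

We prove all six theorems, with error terms at least as strong as the original
ones. As in \cite{romik}, we expand the Fourier kernel and integrate against $\Phi$.
There are three simplifications.

\begin{itemize}
\item \textbf{The continuous Hahn kernel.} In \cite{romik} its expansion rests on a
connection formula between $f_n$ and $g_n$, proved with a computer-generated
Wilf--Zeilberger certificate. We obtain it from a product of two binomial series in
$q=\tanh(x/2)$. In this variable the $n$th coefficient is visibly close to the
elementary function $\kappa_n(1-q^2)q^n$.

\item \textbf{The asymptotics.} The phases in \cite{romik} change shape with $n$, so
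each sequence needs its own localization and tail estimates. For $d_{2n}$ these are
carried out on an infinite sum of the $c_{2k}$ (a two-dimensional saddle point
argument is also sketched). We reduce $b_{2n}$ to Stirling's formula, and both
$c_{2n}$ and $d_{2n}$ to the textbook integral
$\int_0^\infty v^{-a}e^{-\lambda(v^{-k}+kv)}\,dv$, with $k=1$ and $k=2$.

\item \textbf{Convergence.} We prove the asymptotics first and deduce convergence
from them. This removes the three separate integral estimates used for that purpose
in \cite{romik}.
\end{itemize}

\subsection{Previous work involving these expansions}

Griffin, Ono, Rolen and Zagier \cite{gorz} found a complete asymptotic expansion for
the Taylor coefficients of $\Xi$, and O'Sullivan \cite{osullivan} found one for
$b_{2n}$. His result is more precise than Theorem~\ref{thm:b} below, and is proved by
a longer development of Laplace's method. We know of no later proof of the results
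on $c_{2n}$ and $d_{2n}$. Other Meixner--Pollaczek expansions related to $\Xi$ are
due to Kuznetsov \cite{kuznetsov} and Inoue \cite{inoue}.

The closest precedent for our argument is in Romik's own paper. In
\cite[\S\S5.4--5.5]{romik} he interprets the $g_n$-expansion, once it has been proved,
as the Mellin transform of a Chebyshev series. We turn that interpretation into an
independent proof by applying it to the kernel. He also observes that the $c_n$ are
moments of a fixed function \cite[\S4.8]{romik}, which is one substitution away from
the Laplace transform used below.

The special function identities we use are classical in substance. The passage from
Jacobi to continuous Hahn polynomials by a beta integral originates with Bateman; see
Koelink \cite{koelink}, and \cite[\S4.6]{romik} for the analogue for $f_n$. Silva
\cite{silva} has recently used a similar beta integral to approximate $\xi$. The
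Fourier series in the proof of Lemma~\ref{lem:cheb} is that of the Laplace
coefficients of celestial mechanics, also known as Heine's identity \cite{cohl}, and
\eqref{eq:gkernel} is an expansion of the type studied by Fields and Wimp
\cite{fields}.

\subsection{How to read this paper}

Sections~\ref{sec:H}, \ref{sec:f} and~\ref{sec:g} treat one family each. Lemmas that
serve several families are proved where they first arise. Appendix~\ref{app} states
the textbook formulas we quote and proves a simple growth bound for the polynomials.
No result of \cite{romik} is assumed.

\section{The Hermite expansion of $\Xi(t)$}\label{sec:H}

\subsection{Main results}

Define
\[
B_n(x)=\frac{x^ne^{-x^2/4}}{2^nn!},\qquad b_n=\int_\R\Phi(x)B_n(x)\,dx.
\]
The function $B_n$ has the parity of $n$ and is positive for $x>0$. Hence
$b_{2n+1}=0$ and $b_{2n}>0$.

\begin{thm}[Hermite expansion]\label{thm:H}
Fix $R>0$ and $0<\sigma<1$. For complex $|t|\le R$ and $N\ge1$,
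\[
\Xi(t)=\sum_{n=0}^N(-1)^nb_{2n}H_{2n}(t)+O\bigl(e^{-\sigma N\log N}\bigr).
\]
\end{thm}

\begin{thm}[Asymptotics of $b_{2n}$]\label{thm:b}
Let $w=W(2n/\pi)$ be the positive solution of $\pi we^w=2n$. As $n\to\infty$,
\[
b_{2n}=\frac{2^{5/2}\pi^{1/4}}{2^{4n}(2n)!}\Bigl(\frac{2n}{w}\Bigr)^{7/4}
w^{2n}\exp\Bigl(-\frac{2n}{w}-\frac{w^2}{16}\Bigr)
\Bigl(1+O\Bigl(\frac1{\log n}\Bigr)\Bigr).
\]
\end{thm}

To get the form stated in \cite{romik}, write $\log w=\log(2n/\pi)-w$ and replace
$(2n/w)^{7/4}$ by $(2n/\log2n)^{7/4}$. The replacement costs a relative error
$O(\log\log n/\log n)$, which is the error term given there.

\subsection{Preliminaries}

The following lemma will yield all three convergence theorems.

\begin{lem}\label{lem:termwise}
Let $p_n$ be real polynomials and $k_n$ bounded continuous real functions, with
$k_{2n}\ge0$ and
\[
e^{-itx}=\sum_{n=0}^\infty(-i)^nk_n(x)p_n(t)\qquad(x,t\in\R).
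\]
Put $\gamma_n=\int_\R\Phi k_n$. Let $\ell$ be increasing with
$\ell(n)/\log n\to\infty$, and suppose that for every $R>0$,
\[
\gamma_{2n}\max_{|t|\le R}|p_{2n}(t)|\le e^{-(1+o(1))\ell(n)}.
\]
Then for fixed $R>0$ and $0<\sigma<1$, uniformly for complex $|t|\le R$,
\[
\Xi(t)=\sum_{n=0}^N(-1)^n\gamma_{2n}p_{2n}(t)+O\bigl(e^{-\sigma\ell(N)}\bigr).
\]
\end{lem}

\begin{proof}
Choose $\sigma'\in(\sigma,1)$. On $|t|\le R$ the series
$\sum(-1)^n\gamma_{2n}p_{2n}(t)$ converges absolutely, and its tail beyond $N$ is at
most a constant times
\[
e^{-\sigma\ell(N)}\sum_{n>N}e^{-(\sigma'-\sigma)\ell(n)}=O\bigl(e^{-\sigma\ell(N)}\bigr).
\]
So its sum is entire. For real $t$, taking real parts in the hypothesis gives
$\cos(tx)=\sum(-1)^nk_{2n}(x)p_{2n}(t)$. Since $\Phi k_{2n}\ge0$ and
$\sum\gamma_{2n}|p_{2n}(t)|<\infty$, this may be integrated termwise against $\Phi$.
By \eqref{eq:fourier} the sum equals $\Xi$ on $\R$, and therefore everywhere.
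\end{proof}

\subsection{Proof of Theorem~\ref{thm:b}}

Put
\[
m=2n,\qquad\lambda=\frac mw=\pi e^w,\qquad\mu=\lambda+\frac94-\frac w8,
\]
and note that $w\sim\log n$. Substitute $x=(w+v)/2$ in $b_m=2\int_0^\infty\Phi B_m$.
By \eqref{eq:phi},
\begin{equation}\label{eq:bJ}
b_m=\frac{4\pi^2w^me^{9w/4-w^2/16}}{4^mm!}\,J,\qquad
J=\int_\R\rho(v)\Bigl(1+O\Bigl(\frac{e^{-v}}\lambda\Bigr)\Bigr)e^{\mu v-\lambda e^v}\,dv,
\end{equation}
where $\rho(v)=e^{-v^2/16}\,r(v/w)^m$ and $r(y)=e^{-y}\max(1+y,0)$. The inequalities
$e^{\pm y}\ge1\pm y$ give $0\le r(y)\le1$ and $1-r(y)\le y^2$ for all real $y$.
Consequently
\[
0\le\rho(v)\le1,\qquad
1-\rho(v)\le\Bigl(\frac1{16}+\frac\lambda w\Bigr)v^2\qquad(v\in\R).
\]

The weight $e^{\mu v-\lambda e^v}$ has total mass $M=\Gamma(\mu)\lambda^{-\mu}$.
Replacing $\mu$ by $\mu\pm1$ shows that the means of $e^v$ and $e^{-v}$ under this
weight are $\mu/\lambda$ and $\lambda/(\mu-1)$. Since $v^2\le e^v-2+e^{-v}$, the mean
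of $v^2$ is at most
\[
\frac\mu\lambda-2+\frac\lambda{\mu-1}
=\frac{(\mu-\lambda)^2}{\lambda\mu}+\frac{\lambda}{\mu(\mu-1)}
=O\Bigl(\frac1\lambda\Bigr).
\]
Thus $J=M(1+O(1/w))$. As $\mu-\lambda=O(w)$, Stirling's formula gives
$M=\sqrt{2\pi/\lambda}\,e^{-\lambda}(1+O(w^2/\lambda))$. Inserting this and
$e^{9w/4}=(\lambda/\pi)^{9/4}$ in \eqref{eq:bJ} proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:H}}

The generating function $e^{2tz-z^2}=\sum H_n(t)z^n/n!$ at $z=-ix/2$ reads
$e^{-itx}=\sum(-i)^nB_n(x)H_n(t)$. Cauchy's estimate on $|z|=\sqrt m$ gives
$|H_m(t)|\le m!\,m^{-m/2}e^{m+2R\sqrt m}$ for $|t|\le R$. By Theorem~\ref{thm:b},
\[
b_{2n}|H_{2n}(t)|\le\exp\bigl(-n\log n+O(n\log\log n)\bigr).
\]
Apply Lemma~\ref{lem:termwise} with $\ell(n)=n\log n$. \qed

\section{Expansion of $\Xi(t)$ in the polynomials $f_n$}\label{sec:f}

\subsection{Main results}

Define
\[
C_n(x)=\sech^{3/2}x\,\tanh^nx,\qquad c_n=\int_\R\Phi(x)C_n(x)\,dx.
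\]
This is the definition in \cite{romik}, where the variable of integration is
$e^{2x}$. As before, $c_{2n+1}=0$ and $c_{2n}>0$.

\begin{thm}[Meixner--Pollaczek expansion]\label{thm:f}
Fix $R>0$ and $0<\sigma<1$. For complex $|t|\le R$ and $N\ge0$,
\[
\Xi(t)=\sum_{n=0}^N(-1)^nc_{2n}f_{2n}(t/2)+O\bigl(e^{-4\sigma\sqrt{\pi N}}\bigr).
\]
\end{thm}

\begin{thm}[Asymptotics of $c_{2n}$]\label{thm:c}
As $n\to\infty$,
\[
c_{2n}=16\sqrt2\,\pi^{3/2}\sqrt n\,e^{-4\sqrt{\pi n}}\bigl(1+O(n^{-1/2})\bigr).
\]
\end{thm}

\subsection{Expansion of the Fourier kernel}

Both remaining expansions come from the function
\[
K_x(z)=(\cosh x-z\sinh x)^{-3/2}\qquad(x\in\R,\ -1\le z\le1).
\]
Its Taylor series leads to $f_n$, and its series in the Chebyshev polynomials $U_n$
leads to $g_n$. For real $t$ put $s=\frac34+\frac{it}2$, and for $h\in C[-1,1]$ let
\[
L_t[h]=\frac{\Gamma(\frac32)}{\Gamma(s)\Gamma(\frac32-s)}
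\int_0^1h(1-2v)\,v^{s-1}(1-v)^{\frac12-s}\,dv.
\]
The weight has modulus $(v(1-v))^{-1/4}$, so $L_t$ may be applied termwise to a
uniformly convergent series.

\begin{lem}\label{lem:L}
For real $x$ and $t$,
\[
L_t[K_x]=e^{-itx},\qquad
L_t[\kappa_nz^n]=(-i)^nf_n(t/2),\qquad
L_t[U_n]=(-i)^ng_n(t/2).
\]
\end{lem}

\begin{proof}
We have $K_x(1-2v)=e^{3x/2}\bigl(1-(1-e^{2x})v\bigr)^{-3/2}$. Euler's integral
\eqref{eq:euler} therefore gives $L_t[K_x]=e^{3x/2}e^{-2sx}=e^{-itx}$. By the beta
integral, $L_t$ replaces each power $v^j$ by $(s)_j/(3/2)_j$. Making this replacement
in
\[
(1-2v)^n=\sum_{j=0}^n\frac{(-n)_j}{j!}(2v)^j,\qquad
U_n(1-2v)=(n+1)\sum_{j=0}^n\frac{(-n)_j(n+2)_j}{(3/2)_j\,j!}v^j
\]
produces the series in \eqref{eq:fdef} and \eqref{eq:gdef}.
\end{proof}

By the binomial theorem, $K_x(z)=\sum C_n(x)\kappa_nz^n$ uniformly on $[-1,1]$.
Applying $L_t$ gives the usual generating function of the $f_n$, in the form
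\begin{equation}\label{eq:fkernel}
e^{-itx}=\sum_{n=0}^\infty(-i)^nC_n(x)f_n(t/2)\qquad(x,t\in\R).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:c}}

We use the next lemma with $k=1$ here and with $k=2$ in Section~\ref{sec:g}.

\begin{lem}\label{lem:laplace}
Fix $k,a,A>0$. Let $G$ be bounded and continuous on $(0,\infty)$, with
\[
G(u)=Au^{-a}e^{-\pi/u^k}\bigl(1+O(u^k)\bigr)\qquad(u\to0).
\]
Put $\delta=\bigl(\frac{k\pi}{2m}\bigr)^{1/(k+1)}$. Then, as $m\to\infty$,
\[
\int_0^\infty G(u)e^{-2mu}\,du
=A\sqrt{\frac2{k(k+1)}}\;\delta^{1-a+k/2}\,e^{-(k+1)\pi/\delta^k}
\bigl(1+O(\delta^k)\bigr).
\]
\end{lem}

\begin{proof}
Let $\lambda=\pi/\delta^k$, so that $2m\delta=k\lambda$. For any fixed real $b$, the
substitution $u=\delta v$ and Laplace's formula \eqref{eq:laplace} give
\begin{align*}
I(b):=\int_0^\infty u^{-b}e^{-\pi/u^k-2mu}\,du
&=\delta^{1-b}\int_0^\infty v^{-b}e^{-\lambda(v^{-k}+kv)}\,dv\\
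&=\delta^{1-b}\sqrt{\frac{2\pi}{k(k+1)\lambda}}\;e^{-(k+1)\lambda}
\bigl(1+O(1/\lambda)\bigr).
\end{align*}
The difference $G(u)-Au^{-a}e^{-\pi/u^k}$ is $O(u^{k-a}e^{-\pi/u^k})$ for $u\le1$ and
bounded for $u\ge1$. So the integral in the statement is
$AI(a)+O(I(a-k))+O(e^{-2m})$. Both error terms are $O(\delta^kI(a))$, the second
because $\lambda=o(m)$.
\end{proof}

Substitute $e^{2x}=\coth u$ in $c_{2n}=2\int_0^\infty\Phi C_{2n}$. Then
$\tanh x=e^{-2u}$ and $dx=-du/\sinh2u$, so
\[
c_{2n}=2\int_0^\infty G(u)e^{-4nu}\,du,\qquad
G(u)=\Phi\bigl(\tfrac12\log\coth u\bigr)\frac{(1-e^{-4u})^{3/4}}{\sinh2u}.
\]
As $u\to0$ we have $\coth u=u^{-1}+O(u)$, and \eqref{eq:phi} gives
$G(u)=2^{5/2}\pi^2u^{-5/2}e^{-\pi/u}(1+O(u))$. Lemma~\ref{lem:laplace}, with $k=1$,
$m=2n$ and $\delta=\frac12\sqrt{\pi/n}$, yields
\[
c_{2n}=2^{7/2}\pi^2\delta^{-1}e^{-2\pi/\delta}\bigl(1+O(\delta)\bigr),
\]
which is the stated formula. \qed

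\subsection{Proof of Theorem~\ref{thm:f}}

By \eqref{eq:growth}, $f_{2n}(t/2)=O(n^{2R})$ for $|t|\le R$. In view of
Theorem~\ref{thm:c}, Lemma~\ref{lem:termwise} applies to \eqref{eq:fkernel} with
$\ell(n)=4\sqrt{\pi n}$. \qed

\section{Expansion of $\Xi(t)$ in the polynomials $g_n$}\label{sec:g}

\subsection{Main results}

In our variable, Romik's definition of the coefficients is
\[
D_n(x)=\frac{\kappa_n}{2^n}\,C_n(x)\,
\F\Bigl(\frac n2+\frac34,\frac n2+\frac54;n+2;\tanh^2x\Bigr),\qquad
d_n=\int_\R\Phi(x)D_n(x)\,dx.
\]
Lemma~\ref{lem:D} will show that $|D_n|\le\kappa_n$, so the integral converges. Again
$D_n$ has the parity of $n$ and is positive for $x>0$, so $d_{2n+1}=0$ and
$d_{2n}>0$. Put $E=3(4\pi)^{1/3}$.

\begin{thm}[Continuous Hahn expansion]\label{thm:g}
Fix $R>0$ and $0<\sigma<1$. For complex $|t|\le R$ and $N\ge0$,
\[
\Xi(t)=\sum_{n=0}^N(-1)^nd_{2n}g_{2n}(t/2)+O\bigl(e^{-\sigma EN^{2/3}}\bigr).
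\]
\end{thm}

\begin{thm}[Asymptotics of $d_{2n}$]\label{thm:d}
As $n\to\infty$,
\[
d_{2n}=\frac{128\cdot2^{1/3}\pi^{2/3}e^{-2\pi/3}}{\sqrt3}\,n^{4/3}e^{-En^{2/3}}
\Bigl(1-\Bigl(\frac{4\pi}n\Bigr)^{1/3}+O(n^{-2/3})\Bigr).
\]
\end{thm}

\subsection{Expansion of the Fourier kernel}

Write
\[
q=\tanh\frac x2,\qquad\alpha_j=\frac{(1/2)_j}{j!},\qquad
r_{n,j}=\frac{(n+3/2)_j}{(n+2)_j},
\]
so that $\sum\alpha_jy^j=(1-y)^{-1/2}$ for $|y|<1$.

\begin{lem}\label{lem:D}
For all $n\ge0$ and real $x$,
\begin{equation}\label{eq:Dseries}
D_n(x)=\kappa_n(1-q^2)^{3/2}q^n\sum_{j=0}^\infty\alpha_jr_{n,j}q^{2j}.
\end{equation}
Consequently
\begin{equation}\label{eq:Dapprox}
D_n(x)=\kappa_n(1-q^2)q^n\bigl(1-\varepsilon_n(x)\bigr),\qquad
0\le\varepsilon_n(x)\le\min\Bigl(1,\frac{q^2}{4(n+2)(1-q^2)}\Bigr).
\end{equation}
\end{lem}

\begin{proof}
We have $\tanh x=2q/(1+q^2)$ and $C_n(x)=2^nq^n(1-q^2)^{3/2}(1+q^2)^{-n-3/2}$. So
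\eqref{eq:Dseries} is the quadratic transformation \eqref{eq:quad} with
$2a=n+\frac32$ and $c=n+2$.

The number $r_{n,j}$ is a product of $j$ factors, each between $1-\frac1{2(n+2)}$ and
$1$. Hence $0\le1-r_{n,j}\le\min\bigl(1,\frac j{2(n+2)}\bigr)$. Now
\eqref{eq:Dapprox} follows from $\sum\alpha_jq^{2j}=(1-q^2)^{-1/2}$ and
$\sum j\alpha_jq^{2j}=\frac12q^2(1-q^2)^{-3/2}$.
\end{proof}

\begin{lem}\label{lem:cheb}
For each real $x$ we have $K_x(z)=\sum_{n\ge0}D_n(x)U_n(z)$, uniformly for
$z\in[-1,1]$.
\end{lem}

\begin{proof}
The series converges uniformly because $|D_n(x)U_n(z)|\le(n+1)\kappa_n|q|^n$. The
case $x=0$ is trivial, so by continuity we may assume $q\ne0$ and $z=\cos\theta$ with
$0<\theta<\pi$. Multiplying the binomial series of $(1-qe^{i\theta})^{-1/2}$ and
$(1-qe^{-i\theta})^{-1/2}$ gives
\[
(1-2q\cos\theta+q^2)^{-1/2}=\sum_{j\ge0}\alpha_j^2q^{2j}
+2\sum_{n\ge0}q^{n+1}\cos\bigl((n+1)\theta\bigr)\sum_{j\ge0}\alpha_j\alpha_{n+1+j}q^{2j}.
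\]
The coefficients decay geometrically, so we may differentiate in $\theta$. Divide the
result by $-q\sin\theta$ and use $2(n+1)\alpha_{n+1+j}=\kappa_nr_{n,j}$ to get
\[
(1-2qz+q^2)^{-3/2}=\sum_{n\ge0}U_n(z)\,\kappa_nq^n\sum_{j\ge0}\alpha_jr_{n,j}q^{2j}.
\]
Since $K_x(z)=(1-q^2)^{3/2}(1-2qz+q^2)^{-3/2}$, the claim follows from
\eqref{eq:Dseries}.
\end{proof}

Applying $L_t$ and Lemma~\ref{lem:L}, we obtain
\begin{equation}\label{eq:gkernel}
e^{-itx}=\sum_{n=0}^\infty(-i)^nD_n(x)g_n(t/2)\qquad(x,t\in\R).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:d}}

Substitute $e^x=\coth u$ in $d_{2n}=2\int_0^\infty\Phi D_{2n}$. Then
\[
q=e^{-2u},\qquad(1-q^2)\,dx=-4e^{-2u}\,du,\qquad
\frac{q^2}{1-q^2}=\frac1{e^{4u}-1}\le\frac1{4u}.
\]
With $m=2n+1$ and $G(u)=\Phi(\log\coth u)$, formula \eqref{eq:Dapprox} gives
\[
d_{2n}=8\kappa_{2n}\int_0^\infty G(u)e^{-2mu}
\Bigl(1+O\Bigl(\frac1{mu}\Bigr)\Bigr)du,
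\]
with an absolute implied constant. As $u\to0$ we have
$\coth^2u=u^{-2}+\frac23+O(u^2)$, so by \eqref{eq:phi},
\[
G(u)=4\pi^2e^{-2\pi/3}u^{-9/2}e^{-\pi/u^2}\bigl(1+O(u^2)\bigr).
\]
Apply Lemma~\ref{lem:laplace}, with $k=2$ and $\delta=(\pi/m)^{1/3}$, to $G(u)$ and
to $G(u)/u$. The second application shows that the term $O(1/(mu))$ contributes a
relative error $O(1/(m\delta))=O(\delta^2)$. By Stirling's formula,
$\kappa_{2n}=2\delta^{-3/2}(1+O(1/m))$. Altogether,
\begin{align*}
d_{2n}&=16\,\delta^{-3/2}\cdot\frac{4\pi^2e^{-2\pi/3}}{\sqrt3}\,
\delta^{-5/2}e^{-3\pi/\delta^2}\bigl(1+O(\delta^2)\bigr)\\
&=\frac{64\pi^{2/3}e^{-2\pi/3}}{\sqrt3}\,m^{4/3}e^{-3\pi^{1/3}m^{2/3}}
\bigl(1+O(m^{-2/3})\bigr).
\end{align*}
It remains to insert $m^{4/3}=(2n)^{4/3}(1+O(1/n))$ and
$3\pi^{1/3}m^{2/3}=En^{2/3}+(4\pi/n)^{1/3}+O(n^{-4/3})$. \qed

\subsection{Proof of Theorem~\ref{thm:g}}

By \eqref{eq:growth}, $g_{2n}(t/2)=O(n^{2R})$ for $|t|\le R$. In view of
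Theorem~\ref{thm:d}, Lemma~\ref{lem:termwise} applies to \eqref{eq:gkernel} with
$\ell(n)=En^{2/3}$. \qed

\section{Final remarks}

Two further results of \cite{romik} follow with no additional work.

\begin{enumerate}
\item The polynomials $H_n(y)$, $f_n(y)$, $g_n(y)$ are orthogonal on $\R$ for the
weights $e^{-y^2}$, $|\Gamma(\frac34+iy)|^2$, $|\Gamma(\frac34+iy)|^4$, with squared
norms $\sqrt\pi\,2^nn!$, $(\pi/2)^{3/2}\kappa_n$, $\pi^3/16$ respectively
\cite[\S\S9.15, 9.7, 9.4]{kls}. The asymptotic formulas show that each of the three
series converges in the corresponding $L^2$ space. So, as Romik observed,
$(-1)^nb_{2n}$ are the orthogonal expansion coefficients of $\Xi(y)$, and
$(-1)^nc_{2n}$ and $(-1)^nd_{2n}$ are those of $\Xi(2y)$.

\item In the Taylor series $\Xi(t)=\sum(-1)^na_{2n}t^{2n}$ we have
$a_{2n}=\frac1{(2n)!}\int_\R\Phi(x)x^{2n}\,dx$. The proof of Theorem~\ref{thm:b},
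with $\mu=\lambda+\frac94$ and $\rho(v)=r(v/w)^m$, gives
\[
a_{2n}=\frac{2^{5/2}\pi^{1/4}}{2^{2n}(2n)!}\Bigl(\frac{2n}w\Bigr)^{7/4}
w^{2n}e^{-2n/w}\Bigl(1+O\Bigl(\frac1{\log n}\Bigr)\Bigr),
\]
which implies \cite[Theorem 6.1]{romik}.
\end{enumerate}

\appendix

\section{Orthogonal polynomials and classical formulas}\label{app}

\subsection{Chebyshev polynomials of the second kind}

These satisfy \cite[\S9.8]{kls}
\[
U_n(\cos\theta)=\frac{\sin((n+1)\theta)}{\sin\theta},\qquad
U_n(1-2v)=(n+1)\,\F\bigl(-n,n+2;\tfrac32;v\bigr).
\]
The first formula shows that $|U_n|\le n+1$ on $[-1,1]$.

\subsection{The polynomials $f_n$ and $g_n$}

For our parameters, the standard three-term recurrences \cite[\S\S9.7, 9.4]{kls} are
\[
(n+1)f_{n+1}=2yf_n-\bigl(n+\tfrac12\bigr)f_{n-1},\qquad
(2n+3)g_{n+1}=8yg_n-(2n+1)g_{n-1},
\]
with $f_0=g_0=1$ and $f_{-1}=g_{-1}=0$. In particular the polynomials are real. For
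either family $p_n$ we get $|p_{n+1}|\le\frac{4|y|}{n+1}|p_n|+|p_{n-1}|$. Induction
then gives, for complex $y$ and $n\ge1$,
\begin{equation}\label{eq:growth}
|p_n(y)|\le\prod_{j=1}^n\Bigl(1+\frac{4|y|}j\Bigr)\le(en)^{4|y|}.
\end{equation}

\subsection{Hypergeometric formulas}

Euler's integral \cite[15.3.1]{as}, in the elementary case $\F(c,s;c;y)$, states that
for $0<\operatorname{Re}s<c$ and real $y<1$,
\begin{equation}\label{eq:euler}
\frac{\Gamma(c)}{\Gamma(s)\Gamma(c-s)}\int_0^1v^{s-1}(1-v)^{c-s-1}(1-yv)^{-c}\,dv
=(1-y)^{-s}.
\end{equation}
Gauss's quadratic transformation \cite[15.3.19]{as} states that for $c>0$ and
$-1<q<1$,
\begin{equation}\label{eq:quad}
\F\Bigl(a,a+\frac12;c;\frac{4q^2}{(1+q^2)^2}\Bigr)
=(1+q^2)^{2a}\,\F(2a,2a-c+1;c;q^2).
\end{equation}
Its only role is to match \eqref{eq:Dseries} with Romik's definition of $D_n$.

\subsection{Laplace's formula}

Let $h$ and $\phi$ be fixed smooth real functions on $(0,\infty)$ with $h''>0$,
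$h'(1)=0$, $\phi(1)=1$ and $\int_0^\infty|\phi|e^{-h}<\infty$. Then
\cite[Ch.~3, \S\S7--8]{olver}, as $\lambda\to\infty$,
\begin{equation}\label{eq:laplace}
\int_0^\infty\phi(v)e^{-\lambda h(v)}\,dv
=\sqrt{\frac{2\pi}{\lambda h''(1)}}\;e^{-\lambda h(1)}\bigl(1+O(1/\lambda)\bigr).
\end{equation}

\end{document}
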